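# Full exceptional collections on quantum flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the quantized homogeneous coordinate ring of a flag variety $G/P$, for instance a quantum Grassmannian. We prove that the derived category of the noncommutative projective scheme $\operatorname{qgr}R$ has a full exceptional collection, with one member for each Schubert cell, and that $\operatorname{qgr}R$ has finite global dimension. There is no restriction on the Lie type, the parabolic, the base field or the nonzero parameter $q$. For quantum Grassmannians with $q$ not a root of unity, we also show that the analogues of Kapranov's bundles form a full strong exceptional collection.

## Introduction

This paper concerns the derived categories of quantum flag varieties. Fix a field $k$, a scalar $q\in k^\times$, a simply connected semisimple group $G$ with Weyl group $W$, and a nonzero dominant weight $\lambda$. These data determine a connected graded subalgebra $R$ of $\mathcal O_q(G)$, which quantizes the homogeneous coordinate ring of a flag variety $G/P$. The role of coherent sheaves is played by $\operatorname{qgr}R$, the category of finitely generated graded left $R$-modules modulo finite dimensional ones.

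It was a long-standing conjecture that every classical $G/P$ has a full exceptional collection. We settle the corresponding problem for quantum flag varieties. Our main result, Theorem 3.5, provides objects $\mathcal E_1,\dots,\mathcal E_N$, where $N=|W\lambda|$, which generate $D^b(\operatorname{qgr}R)$ as a triangulated category and satisfy
$$\operatorname{Hom}^*(\mathcal E_i,\mathcal E_i)=k,\qquad \operatorname{Hom}^*(\mathcal E_i,\mathcal E_j)=0\quad(i<j).$$
This holds for all $k$, $q$, $G$ and $\lambda$, roots of unity included. We deduce that $\operatorname{qgr}R$ has finite global dimension. In general the $\mathcal E_i$ are complexes, and we do not claim that the collection is strong. For quantum Grassmannians with $q$ not a root of unity, Theorem 4.3 gives a strong collection.

Most of the work takes place in the derived category of the quantum Borel subalgebra. We first describe a large supply of generating sets for this category. We then construct two such sets and show that the morphisms from one to the other form a unitriangular pattern. Mixing the two sets produces a chain of semiorthogonal decompositions, which we transfer to $\operatorname{qgr}R$.

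**Algebraic background.** The algebras $R$ were introduced by Lakshmibai and Reshetikhin [14] and by Soibelman [26]. Their projective geometry, in the sense of Artin and Zhang [3], was developed for full flags by Lunts and Rosenberg [16] and by Backelin and Kremnizer [4]. We use the description by equivariant modules from [4]. Much is known about $R$ as a ring; for example, quantum Grassmannians are AS-Gorenstein [15].

Less is known about $D^b(\operatorname{qgr}R)$. Beilinson's theorem extends to noetherian AS-regular algebras [20], which covers quantum projective spaces, and there is a theory of noncommutative quadric hypersurfaces [19, 25]. The noncommutative Grassmannians of [9] are different objects. Deformation from $q=1$ gives no control over a prescribed value of $q$. We know of no earlier result for general quantum Grassmannians, or for flag varieties of general Lie type, although we have not seen the problem recorded as a formal conjecture.

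**Geometric background.** Full exceptional collections were found by Beilinson on projective spaces [5] and by Kapranov on quadrics and flag varieties of type $A$ [12]. Further cases were treated individually; see [10, 13]. The general classical case is a theorem of Samokhin and van der Kallen [24].

We follow the plan of [24]. The use of Steinberg's weights [27], the two families of objects in (2.2), and the method of mixing them in Theorem 2.7 all come from that paper. The two families go back to Polo [22] and van der Kallen [28]. In [24], the essential orthogonality statement rests on excellent and good filtrations and on a calculation in the equivariant $K$-theory of $G/B$. We replace this step by Lemmas 2.4 and 2.5. They use only rank one calculations and braid relations, and so need no underlying variety.

**Some notation and conventions.** Let $\Lambda$ be the weight lattice, with dominance order $\le$ and a $W$-invariant inner product. Let $S$ be the set of simple reflections, with simple roots $\alpha_s$ and fundamental weights $\omega_s$. The Bruhat order on $W$ is also written $\le$. For $I\subseteq S$, let $w_I$ be the longest element of $W_I$, and put $w_0=w_S$.

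Let $U$ be Lusztig's divided power quantum group [17], specialized at $q\in k$. A *$P_I$-module* is a locally finite, $\Lambda$-graded module of type 1 over the subalgebra generated by the Cartan part, all $F_s^{(m)}$, and the $E_s^{(m)}$ with $s\in I$. These modules form a category $\operatorname{Rep}P_I$, and the finite dimensional ones form $\operatorname{rep}P_I$. From now on $B=P_\varnothing$ and $G=P_S$ refer to these quantum objects. We write $k_\mu$ for the one dimensional $B$-module of weight $\mu$. The standard facts that we use are stated in (5.1).

Set $\mathcal D=D^b(\operatorname{rep}B)$ and $\operatorname{Hom}^*(Y,Z)=\bigoplus_i\operatorname{Hom}(Y,Z[i])$. The *weights* of $Z\in\mathcal D$ are those of $\bigoplus_iH^i(Z)$, and $[Z:\mu]$ is the total multiplicity of $\mu$. The object $Z$ is an iterated extension of objects $k_\mu[-i]$, one for each occurrence of $\mu$ in $H^i(Z)$. We refer to arguments based on this fact as *dévissage*.

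The *span* of a family of objects $Z_j$ is the smallest strictly full triangulated subcategory containing $V\otimes Z_j$ for all $j$ and all $V\in\operatorname{rep}G$.

## 1. Spanning families in $\mathcal D$

We show that any family of objects having the Steinberg weights as leading weights spans $\mathcal D$. The members of the family can be chosen independently of each other, and this freedom is needed in Section 2.

**1.1.** Write $\mu\prec\nu$ if either $|\mu|<|\nu|$, or $|\mu|=|\nu|$ and $\mu<\nu$. This is a partial order on $\Lambda$ in which each weight has finitely many predecessors. We say that $Z\in\mathcal D$ has *leading weight* $\nu$ if $[Z:\nu]=1$, this weight occurs in $H^0(Z)$, and all other weights of $Z$ are $\prec\nu$.

In that case, truncating $Z$ and passing to a subquotient of $H^0(Z)$ links $Z$ to $k_\nu$ by a chain of morphisms whose cones have only weights $\prec\nu$. Hence:

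(a) $k_\nu$ lies in the triangulated subcategory generated by $Z$ and the $k_\mu$ with $\mu\prec\nu$.

(b) An exact functor which annihilates all $k_\mu$ with $\mu\prec\nu$ takes isomorphic values on $Z$ and $k_\nu$.

**1.2.** For $x\in W$, set
$$J(x)=\{s\in S\mid xs<x\},\qquad \theta_x=\sum_{s\in J(x)}\omega_s,\qquad e_x=x\theta_x .$$
The stabilizer of $\theta_x$ is $W_{S\setminus J(x)}$, so $x$ is the shortest element sending $\theta_x$ to $e_x$.

**1.3. Proposition.** *For each $x\in W$, choose $Z_x\in\mathcal D$ with leading weight $e_x$. Then each $k_\nu$ lies in the span of those $Z_x$ with $e_x\preceq\nu$. In particular, the $Z_x$ span $\mathcal D$.*

*Proof.* We use induction along $\prec$. Write $\nu=x\kappa$ with $\kappa$ dominant and $x$ as short as possible. No element of $J(x)$ fixes $\kappa$, so $\eta=\kappa-\theta_x$ is dominant. If $\eta=0$, then $\nu=e_x$, and we apply (1.1)(a) to $Z_x$.

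Suppose that $\eta\ne0$. Then $|e_x|<|\nu|$. By (1.1)(a) and induction, it suffices to show that $\Delta(\eta)\otimes k_{e_x}$ has leading weight $\nu$, where $\Delta(\eta)$ is the Weyl module.

The weights of this tensor product are the $x(\theta_x+\eta')$, where $\eta'$ runs over the weights of $\Delta(\eta)$. The choice $\eta'=\eta$ gives $\nu$, with multiplicity one. Otherwise $|\eta'|\le|\eta|$, and $\eta-\eta'=\sum c_s\alpha_s\neq0$ with all $c_s\ge0$. Thus $|\theta_x+\eta'|\le|\theta_x+\eta|$, and equality forces $c_s=0$ for $s\in J(x)$. In the case of equality,
$$\nu-x(\theta_x+\eta')=\sum_{s\notin J(x)}c_s\,x\alpha_s>0,$$
because $x\alpha_s$ is a positive root for $s\notin J(x)$. $\square$

**1.4. Corollary.** *The modules $k_\nu$ with $\nu$ dominant span $\mathcal D$.*

*Proof.* The $k_{e_x}$ span $\mathcal D$. Apply the autoequivalence $-\otimes k_\mu$, with $\mu$ chosen so that every $e_x+\mu$ is dominant. $\square$

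## 2. Structure of $D^b(\operatorname{rep}P_I)$

Fix $I\subseteq S$. In this section we construct a collection in $D^b(\operatorname{rep}P_I)$ which is full and exceptional relative to $\operatorname{rep}G$.

**2.1.** By (5.1)(a),(c),(d), we have $R\operatorname{Ind}_B^{P_I}M\cong M$ for every $P_I$-module $M$. Hence restriction identifies $D^b(\operatorname{rep}P_I)$ with a strictly full triangulated subcategory $\mathcal D_I$ of $\mathcal D$. Write $\mathcal D_s$ for $\mathcal D_{\{s\}}$.

The *Demazure functor* $D_s=R\operatorname{Ind}_B^{P_{\{s\}}}$ is right adjoint to the inclusion $\mathcal D_s\subseteq\mathcal D$. The functor $L_sZ=(D_sZ^*)^*$ is left adjoint to it. We regard both as endofunctors of $\mathcal D$. Then $L_s$ is left adjoint to $D_s$, and $D_s$ sends the counit $D_sZ\to Z$ to an isomorphism.

For a reduced expression $w=s_1\cdots s_m$, put
$$D_w=D_{s_1}\cdots D_{s_m},\qquad L_w=L_{s_1}\cdots L_{s_m}.$$
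By Proposition 5.5, these functors depend only on $w$, up to isomorphism. The same proposition shows that $\mathcal D_I=\bigcap_{s\in I}\mathcal D_s$, and that $D_I:=D_{w_I}$ is right adjoint to the inclusion of $\mathcal D_I$. For $V\in\operatorname{rep}G$ there are natural isomorphisms
$$\operatorname{Hom}^*(L_wY,Z)\cong\operatorname{Hom}^*(Y,D_{w^{-1}}Z),\qquad D_w(V\otimes Z)\cong V\otimes D_wZ. \tag{1}$$

**2.2.** For $x\in W$, define
$$M_x=L_{xw_0}\,k_{w_0\theta_x}.$$
Next choose a reduced expression $x=s_1\cdots s_m$, with $s_1\in I$ if that is possible. Starting from $Q^{(m)}=k_{\theta_x}$, choose triangles
$$Q^{(j-1)}\longrightarrow D_{s_j}Q^{(j)}\longrightarrow Q^{(j)}\qquad(j=m,\dots,1) \tag{2}$$
in which the second map is the counit. Put $Q_x=Q^{(0)}$. Note that $D_{s_j}Q^{(j-1)}=0$.

Let ${}^IW=\{x\in W\mid sx>x\text{ for all }s\in I\}$. If $x\in{}^IW$, then every $s\in I$ begins some reduced expression for $xw_0$. If $x\notin{}^IW$, then $s_1\in I$, and $D_I\cong D_ID_{s_1}$. Therefore
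$$M_x\in\mathcal D_I\quad(x\in{}^IW),\qquad\qquad D_IQ_x=0\quad(x\notin{}^IW). \tag{3}$$

**2.3. Lemma.** *Both $M_x$ and $Q_x$ have leading weight $e_x$. All other weights of $Q_x$ have norm less than $|e_x|$.*

*Proof.* Put $\theta=\theta_x$ and $r=|\theta|$. By Lemma 5.2, the weights of $M_x$ have norm at most $r$. Those of norm $r$ occur once each, in degree zero, and have the form $zw_0\theta$ with $z\le xw_0$. Since $w_0\theta$ is antidominant, $zw_0\theta\le x\theta$ for such $z$. The weight $x\theta$ does occur, by repeated use of Lemma 5.2(a): along a reduced expression for $xw_0$, each reflection $s$ is applied to a weight $\mu$ with $\langle\mu,\alpha_s^\vee\rangle\le0$.

Now put $\mu_j=s_{j+1}\cdots s_m\theta$. We show by descending induction that $Q^{(j)}$ has the weight $\mu_j$ once, in degree zero, and otherwise only weights of norm less than $r$. We have $\langle\mu_j,\alpha_{s_j}^\vee\rangle>0$, because $x$ is the shortest element sending $\theta$ to $e_x$. By Lemma 5.2, the weights of norm $r$ in $D_{s_j}Q^{(j)}$ are $\mu_j$ and $\mu_{j-1}$, each occurring once, in degree zero, and there are no longer weights. By (5.1)(b) and dévissage, the counit is an isomorphism on the $\mu_j$-weight space of cohomology. The triangle (2) completes the induction. $\square$

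**2.4. Lemma.** *If $x,z\in W$ and $x\not\le z$, then $D_{w_0z^{-1}}Q_x=0$.*

*Proof.* Put $x_j=s_{j+1}\cdots s_m$. We show by descending induction on $j$ that $D_{w_0z^{-1}}Q^{(j)}=0$ whenever $x_j\not\le z$. For $j=m$ there is nothing to prove.

Assume the statement for $j$. Write $s=s_j$, suppose that $x_{j-1}=sx_j\not\le z$, and put $u=w_0z^{-1}$.

If $sz>z$, then $us<u$. Hence $D_u\cong D_{us}D_s$, and this functor annihilates $Q^{(j-1)}$.

If $sz<z$, then $x_j\not\le z$, since otherwise the lifting property of the Bruhat order would give $sx_j\le z$. It follows that $x_j\not\le sz$ as well. By induction,
$$D_uQ^{(j)}=0\qquad\text{and}\qquad D_uD_sQ^{(j)}\cong D_{w_0(sz)^{-1}}Q^{(j)}=0 .$$
Applying $D_u$ to (2) gives $D_uQ^{(j-1)}=0$. $\square$

**2.5. Lemma.** *For all $x\in W$, we have $D_{w_0x^{-1}}Q_x\cong k_{w_0\theta_x}$.*

*Proof.* Put $u=w_0x^{-1}$, $Y=D_uQ_x$ and $\mu=-w_0\theta_x$. We first claim that $Y\otimes k_\mu\in\mathcal D_s$ for every $s\in S$. Let $s'=w_0sw_0$, so that $su=w_0(xs')^{-1}$.

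If $s'\notin J(x)$, then $su<u$, so $Y\in\mathcal D_s$. Also $\langle\mu,\alpha_s^\vee\rangle=0$, so $k_\mu\in\mathcal D_s$, and the claim follows.

If $s'\in J(x)$, then $su>u$, and $D_sY\cong D_{su}Q_x=0$ by Lemma 2.4. Here $\langle\mu,\alpha_s^\vee\rangle=1$, and the claim follows from Lemma 5.3.

By the claim, the set of weights of $Y\otimes k_\mu$ is $W$-stable. Let $\kappa$ be an antidominant member of it. Then $\kappa-\mu$ is a weight of $Y$, so $|\kappa-\mu|\le|\mu|$ by Lemmas 2.3 and 5.2. On the other hand $(\kappa,\mu)\le0$, whence $|\kappa-\mu|^2\ge|\kappa|^2+|\mu|^2$. Thus $\kappa=0$.

Consequently $-\mu=w_0\theta_x$ is the only possible weight of $Y$. By Lemma 5.2, it occurs only in degree zero, with multiplicity
$$[Q_x:u^{-1}w_0\theta_x]=[Q_x:e_x]=1.\qquad\square$$

**2.6. Corollary.** *Let $V\in\operatorname{rep}G$. Then $\operatorname{Hom}^*(M_y,V\otimes Q_x)=0$ unless $x\le y$. Moreover, $\operatorname{Hom}^*(M_x,V\otimes Q_x)\cong H^*(G,V)$, naturally in $V$.*

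*Proof.* By (1),
$$\operatorname{Hom}^*(M_y,V\otimes Q_x)\cong\operatorname{Hom}^*(k_{w_0\theta_y},\,V\otimes D_{w_0y^{-1}}Q_x).$$
The first assertion is now Lemma 2.4. When $x=y$, Lemma 2.5 identifies the right side with $\operatorname{Hom}^*(k,V)$. This is $H^*(G,V)$, since restriction is fully faithful. $\square$

**2.7. Theorem.** *Let $N=|W|/|W_I|$. There are objects $X_1,\dots,X_N$ spanning $\mathcal D_I$ such that*
$$\operatorname{Hom}^*(X_i,V\otimes X_j)\cong\begin{cases}0&(i<j)\\ H^*(G,V)&(i=j),\end{cases}$$
*naturally in $V\in\operatorname{rep}G$.*

*Proof.* List ${}^IW$ as $y_1,\dots,y_N$ so that $y_i<y_j$ implies $i<j$. Put $M_i=M_{y_i}$ and $Q_i=D_IQ_{y_i}$. These objects lie in $\mathcal D_I$. By adjunction and Corollary 2.6, $\operatorname{Hom}^*(M_i,V\otimes Q_j)$ is zero for $i<j$ and is $H^*(G,V)$ for $i=j$.

For $0\le i\le N$, let $\mathcal M_i$ be the span of $M_1,\dots,M_i$, and let $\mathcal Q_i$ be the span of $Q_{i+1},\dots,Q_N$. Since $\operatorname{rep}G$ has duals, $\operatorname{Hom}^*(\mathcal M_i,\mathcal Q_i)=0$.

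**Claim 1.** $\mathcal M_i$ and $\mathcal Q_i$ together generate $\mathcal D_I$.

Apply Proposition 1.3 with $Z_x=M_x$ for $x\in\{y_1,\dots,y_i\}$ and $Z_x=Q_x$ for all other $x\in W$. The functor $D_I$ maps $\mathcal D$ onto $\mathcal D_I$ and commutes with $V\otimes-$. By (3), it sends the $Z_x$ to $M_1,\dots,M_i,Q_{i+1},\dots,Q_N$ and zero objects. This proves the claim.

We therefore have semiorthogonal decompositions [6, §3]. That is, there are exact functors $a_i:\mathcal D_I\to\mathcal M_i$ and $b_i:\mathcal D_I\to\mathcal Q_i$ with triangles
$$a_iY\longrightarrow Y\longrightarrow b_iY .$$

**Claim 2.** $b_{i-1}M_i\cong a_iQ_i$ for $1\le i\le N$.

The functor $\Pi=b_{i-1}a_i$ annihilates both $\mathcal M_{i-1}$ and $\mathcal Q_i$. Let $\mu\prec e_{y_i}$. With the $Z_x$ as above, Proposition 1.3 places $k_\mu$ in the span of the $Z_x$ with $x\ne y_i$. Hence $D_Ik_\mu$ lies in the subcategory generated by $\mathcal M_{i-1}$ and $\mathcal Q_i$, and so $\Pi D_Ik_\mu=0$. By Lemma 2.3 and (1.1)(b), it follows that $\Pi M_i\cong\Pi Q_i$.

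Since $M_i\in\mathcal M_i$, we have $\Pi M_i\cong b_{i-1}M_i$. Both $Q_i$ and $b_iQ_i$ lie in $\mathcal Q_{i-1}$, so $a_iQ_i$ does too, and $\Pi Q_i\cong a_iQ_i$. This proves the claim.

Let $X_i$ be the object in Claim 2. It lies in $\mathcal M_i\cap\mathcal Q_{i-1}$, which gives the required vanishing for $i<j$. There are triangles
$$a_{i-1}M_i\to M_i\to X_i,\qquad\qquad X_i\to Q_i\to b_iQ_i .$$
The first shows inductively that $X_1,\dots,X_i$ span $\mathcal M_i$, and $\mathcal M_N=\mathcal D_I$ by Claim 1. Finally, the two triangles yield natural isomorphisms
$$\operatorname{Hom}^*(X_i,V\otimes X_i)\cong\operatorname{Hom}^*(M_i,V\otimes X_i)\cong\operatorname{Hom}^*(M_i,V\otimes Q_i)\cong H^*(G,V).\qquad\square$$

## 3. Exceptional collections in $D^b(\operatorname{qgr}R)$

We now identify $\operatorname{qgr}R$ with a category of equivariant modules and transfer Theorem 2.7 to it. Throughout the section, $\lambda$ is a nonzero dominant weight, $I=\{s\mid s\lambda=\lambda\}$, and $P=P_I$. Thus $k_\lambda$ is a $P$-module.

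**3.1.** Let $A=\mathcal O_q(G)$ be the Hopf algebra of matrix coefficients of $\operatorname{rep}G$, so that $\operatorname{Rep}G$ is the category of right $A$-comodules. The regular comodule $A$ is an algebra in $\operatorname{Rep}G$. It is injective, and $H^*(G,A)=k$. Set
$$R=\bigoplus_{m\ge0}R_m,\qquad R_m=\operatorname{Hom}_P(k_{-m\lambda},A)\subseteq A .$$
Thus $R_m$ consists of the matrix coefficients attached to lowest weight vectors of weight $-m\lambda$. This is the usual quantized coordinate ring of $G/P$, written in the lowest weight convention. In type $A$, with $\lambda$ fundamental, it is a quantum Grassmannian.

Let $\operatorname{Qcoh}$ be the category of left $A$-modules in $\operatorname{Rep}P$, and let $\operatorname{coh}$ consist of those which are finitely generated over $A$. By (5.1)(f), $\operatorname{Qcoh}$ is a locally noetherian Grothendieck category whose noetherian objects form $\operatorname{coh}$. Morphisms in $D^b(\operatorname{coh})$ may therefore be computed in $\operatorname{Qcoh}$.

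For $M\in\operatorname{Rep}P$ and $\mathcal F\in\operatorname{Qcoh}$, put
$$\mathcal L(M)=A\otimes M,\qquad\mathcal O=\mathcal L(k),\qquad\mathcal F(m)=\mathcal F\otimes k_{m\lambda}.$$
For a $G$-module $V$, the map $a\otimes v\mapsto av_{(1)}\otimes v_{(0)}$ identifies $A\otimes V$ with a sum of $\dim V$ copies of $A$, as an $A$-module in $\operatorname{Rep}G$. Hence, naturally in $M$,
$$\mathcal L(V\otimes M)\cong\mathcal L(M)^{\oplus\dim V}. \tag{4}$$
The functor $\mathcal L$ is exact and is left adjoint to the exact forgetful functor. So for finite dimensional $M$,
$$\operatorname{Ext}^*(\mathcal L(M),\mathcal F)\cong\operatorname{Ext}_P^*(M,\mathcal F)\cong H^*(P,\mathcal F\otimes M^*). \tag{5}$$
The same holds for bounded complexes.

**3.2. Lemma.** (a) *For $M\in\operatorname{Rep}P$, we have $H^i(P,\mathcal L(M))\cong R^i\operatorname{Ind}_P^GM$. This space is finite dimensional if $M$ is.*

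(b) *$H^i(P,\mathcal F)=0$ for all $\mathcal F\in\operatorname{Qcoh}$ and $i>\ell(w_0)$.*

*Proof.* By the tensor identity, $H^*(P,A\otimes M)\cong H^*(G,A\otimes R\operatorname{Ind}_P^GM)$. For any $G$-module $V$, the module $A\otimes V$ is injective, with space of invariants isomorphic to $V$. This gives the isomorphism in (a).

If $M$ is finite dimensional, then $R\operatorname{Ind}_P^GM\cong R\operatorname{Ind}_B^GM\cong D_{w_0}M$ by Proposition 5.5. By (5.1)(b), its cohomology is finite dimensional and vanishes above degree $\ell(w_0)$. The vanishing extends to all $M$ by direct limits. Part (b) follows, because the unit and the action of $A$ make $\mathcal F$ a $P$-module direct summand of $A\otimes\mathcal F$. $\square$

**3.3. Lemma.** *If $M\in\operatorname{rep}P$, then for all large $m$ the module $M\otimes k_{m\lambda}$ is a quotient of a finite dimensional $G$-module.*

*Proof.* Choose a dominant $\mu$ such that all weights of $M\otimes k_\mu$ are dominant. By (5.1)(d), the module
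$$M\otimes\nabla_I(\mu)\cong\operatorname{Ind}_B^P(M\otimes k_\mu)$$
has a filtration with factors $\nabla_I(\nu)$, where each $\nu$ is dominant. Each factor is acyclic for $\operatorname{Ind}_P^G$, by (5.1)(d) and transitivity. Each is also a quotient of a $G$-module by (5.1)(c), so its counit map is surjective. By induction along the filtration, the counit is surjective for $M\otimes\nabla_I(\mu)$. Thus this module is a quotient of a finite dimensional $G$-module.

For large $m$, the weight $m\lambda-w_I\mu$ is dominant. Then $\nabla_I(\mu)^*\otimes k_{m\lambda}\cong\Delta_I(m\lambda-w_I\mu)$ is also a quotient of a finite dimensional $G$-module. Tensor the two quotient maps, and compose with the map induced by the evaluation $\nabla_I(\mu)\otimes\nabla_I(\mu)^*\to k$. $\square$

**3.4. Proposition.** (a) *$H^*(P,\mathcal F)$ is finite dimensional for every $\mathcal F\in\operatorname{coh}$.*

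(b) *$R$ is left noetherian, and $\operatorname{coh}$ is equivalent to $\operatorname{qgr}R$.*

*Proof.* Every $\mathcal F\in\operatorname{coh}$ is a quotient of some $\mathcal L(M)$ with $M$ finite dimensional. By Lemma 3.3 and (4), there is thus an exact sequence
$$0\to\mathcal F'\to\mathcal O(-m)^{\oplus t}\to\mathcal F\to0$$
in $\operatorname{coh}$, with $m>0$. By Lemma 3.2(a), each $H^i(P,\mathcal O(n))$ is finite dimensional. It vanishes for $i>0$ and $n\ge0$, by (5.1)(d). Descending induction on $i$, starting from Lemma 3.2(b), now proves (a). The same induction shows that $H^i(P,\mathcal F(n))=0$ for $i>0$ and large $n$.

We have verified the following conditions:

1. $\mathcal O$ is noetherian, and every $\operatorname{Hom}(\mathcal O,\mathcal F)$ is finite dimensional.
2. Every object is a quotient of a finite sum of objects $\mathcal O(-m)$ with $m>0$.
3. Every epimorphism $\mathcal F\to\mathcal G$ induces surjections $\operatorname{Hom}(\mathcal O,\mathcal F(n))\to\operatorname{Hom}(\mathcal O,\mathcal G(n))$ for large $n$.

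Under these conditions, [3, Theorem 4.5] states that $\Gamma=\bigoplus_{m\ge0}\operatorname{Hom}(\mathcal O,\mathcal O(m))$ is right noetherian, and that $\operatorname{coh}$ is equivalent to the category of finitely generated graded right $\Gamma$-modules modulo finite dimensional ones. The morphisms $\mathcal O\to\mathcal O(m)$ are the right multiplications by elements of $R_m$, so $\Gamma=R^{\mathrm{op}}$. $\square$

**3.5. Theorem.** *For every field $k$, every $q\in k^\times$ and every nonzero dominant weight $\lambda$:*

(a) *$D^b(\operatorname{qgr}R)$ has a full exceptional collection of length $|W\lambda|$, and all its spaces $\operatorname{Hom}^*$ are finite dimensional.*

(b) *$\operatorname{qgr}R$ has finite global dimension.*

*Proof.* (a) We work in $D^b(\operatorname{coh})$. Put $\mathcal E_i=\mathcal L(X_i)$, with $X_1,\dots,X_N$ as in Theorem 2.7. By (5),
$$\operatorname{Hom}^*(\mathcal E_i,\mathcal E_j)\cong\varinjlim_V\operatorname{Hom}^*(X_i,V\otimes X_j),$$
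where $V$ runs over the finite dimensional $G$-submodules of $A$. This is zero for $i<j$, and it is $H^*(G,A)=k$ for $i=j$. So $(\mathcal E_N,\dots,\mathcal E_1)$ is an exceptional collection. Since the $X_i$ span $\mathcal D_I$, formula (4) shows that the triangulated subcategory generated by the $\mathcal E_i$ contains $\mathcal L(M)$ for every $M\in\operatorname{rep}P$.

Let $\mathcal F\in D^b(\operatorname{coh})$. By (5) and Proposition 3.4(a), each functor $\operatorname{Hom}^*(\mathcal E_i,-)$ takes finite dimensional values. We may therefore set $\mathcal F_0=\mathcal F$ and form triangles
$$\operatorname{Hom}^*(\mathcal E_i,\mathcal F_{i-1})\otimes\mathcal E_i\longrightarrow\mathcal F_{i-1}\longrightarrow\mathcal F_i\qquad(i=1,\dots,N). \tag{6}$$
Inductively, $\operatorname{Hom}^*(\mathcal E_j,\mathcal F_i)=0$ for $j\le i$. Hence $\operatorname{Hom}^*(\mathcal L(M),\mathcal F_N)=0$ for all $M\in\operatorname{rep}P$. If $\mathcal F_N$ were nonzero, some $\mathcal L(M)$ would map nontrivially to its lowest cohomology object, and hence to a shift of $\mathcal F_N$. Thus $\mathcal F_N=0$, and the collection is full. The finiteness of $\operatorname{Hom}^*$ follows.

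(b) Choose $c$ such that each $X_i$ is represented by a complex in degrees $[-c,c]$. If $\mathcal G$ has cohomology in degrees $[-a,a]$, then $\operatorname{Hom}^*(\mathcal E_i,\mathcal G)$ lies in degrees $[-a-c,\,a+c+\ell(w_0)]$, by (5) and Lemma 3.2(b).

Apply this bound at each step of (6). We obtain a constant $c'$ such that every $\mathcal F\in\operatorname{coh}$ is an iterated extension of objects $\mathcal E_i[t]$ with $|t|\le c'$. Hence $\operatorname{Ext}^j(\mathcal F,\mathcal G)=0$ for all $\mathcal F,\mathcal G\in\operatorname{coh}$ and $j>c'+c+\ell(w_0)$. $\square$

**3.6. Corollary.** *$D^b(\operatorname{qgr}R)$ has a Serre functor, and it is equivalent to an admissible subcategory of the derived category of a smooth projective variety.*

*Proof.* Both properties hold for any enhanced triangulated category with finite dimensional $\operatorname{Hom}^*$ spaces and a full exceptional collection, by [7] and [21, §5] respectively. $\square$

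## 4. Illustration: quantum Grassmannians

For Grassmannians there is a more explicit collection. Let $G$ be of type $A_{n-1}$, so that $\Lambda=\mathbb Z^n/\mathbb Z(1,\dots,1)$, with standard weights $\epsilon_1,\dots,\epsilon_n$. Take $\lambda=\omega_m$, where $0<m<n$.

**4.1.** The $j$th quantum exterior power of the natural module has a basis $v_K$ indexed by the $j$-element subsets $K\subseteq\{1,\dots,n\}$. The operator $F_l$ replaces $l$ by $l+1$ in $K$ when that is possible, and otherwise annihilates $v_K$. Let $V_i^j$ be the $B$-submodule with basis the $v_K$ for $K\subseteq\{i,\dots,n\}$. There are exact sequences
$$0\to V_{i+1}^j\to V_i^j\to V_{i+1}^{j-1}\otimes k_{\epsilon_i}\to0. \tag{7}$$
With $r=n-i+1$, these splice to an exact sequence
$$0\to V_i^r\otimes k_{-r\epsilon_i}\to\cdots\to V_i^1\otimes k_{-\epsilon_i}\to k\to0. \tag{8}$$
Here $V_i^r$ is one dimensional, of weight $-(\epsilon_1+\dots+\epsilon_{i-1})$.

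**4.2. Lemma.** *For $1\le i<n$, let $T_i$ be a set of $n-i+1$ consecutive integers. Then the modules $k_a$ with $a\in T_1\times\dots\times T_{n-1}\times\{0\}$ span $\mathcal D$.*

*Proof.* Let $\Lambda_i=\mathbb Z\epsilon_1+\dots+\mathbb Z\epsilon_i$, and let $\mathcal S_i$ be the span of the $k_a$ with $a\in\Lambda_i$. Thus $\mathcal S_0$ is the span of $k$, and $\mathcal S_{n-1}=\mathcal D$. By (7) and induction on $i$ and $j$, each $V_i^j$ lies in $\mathcal S_{i-1}$.

It suffices to show that $\mathcal S_i$ equals the triangulated subcategory $\mathcal T$ generated by the $\mathcal S_{i-1}\otimes k_{t\epsilon_i}$ with $t\in T_i$. Now $\mathcal T$ is stable under $V\otimes-$ for $V\in\operatorname{rep}G$, and under $-\otimes k_a$ for $a\in\Lambda_{i-1}$. So $\mathcal S_{i-1}\otimes k_{t\epsilon_i}\subseteq\mathcal T$ as soon as $k_{t\epsilon_i}\in\mathcal T$. If this holds for $r$ consecutive values of $t$, then twists of (8) show that it holds for the adjacent value on each side. Hence it holds for all $t$. $\square$

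**4.3. Theorem.** *Assume that $q$ is not a root of unity. The objects*
$$\mathcal L\bigl(\nabla_I(a_1,\dots,a_m,0,\dots,0)\bigr),\qquad n-m\ge a_1\ge\dots\ge a_m\ge0,$$
*suitably ordered, form a full strong exceptional collection. Consequently, $D^b(\operatorname{qgr}R)$ is equivalent to the bounded derived category of a finite dimensional algebra.*

*Proof.* Apply Lemma 4.2 with $T_i=[i-m,\,n-m]$ for $i\le m$ and $T_i=[i-n,\,0]$ for $i>m$. The resulting objects $D_Ik_a$ span $\mathcal D_I$.

Put $b_i=a_i+m-i$ for $i\le m$, and $b_i=a_i+n-i$ for $i>m$. In both cases $0\le b_i\le n-i$. By (5.1)(g), $D_Ik_a=0$ unless the $b_i$ are distinct within each of the two blocks. In the second block, this forces $b_i=n-i$, that is, $a_i=0$. In the first block, sorting the $b_i$ and subtracting $(m-1,\dots,0)$ gives a partition with parts at most $n-m$.

Thus each nonzero $D_Ik_a$ is a shift of one of the listed $P$-modules, and these modules span $\mathcal D_I$. By (4) and the proof of Theorem 3.5, the listed objects generate $D^b(\operatorname{coh})$.

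If $M$ and $M'$ are two of the listed modules, then (5) and Lemma 3.2 give
$$\operatorname{Ext}^i(\mathcal L(M),\mathcal L(M'))\cong R^i\operatorname{Ind}_P^G(M'\otimes M^*).$$
By (5.1)(g), $M'\otimes M^*$ is a direct sum of modules $\nabla_I(\gamma)$ with the classical multiplicities, and each $R^i\operatorname{Ind}_P^G\nabla_I(\gamma)$ has its classical dimension. So these Ext groups have the same dimensions as those between the corresponding bundles on the complex Grassmannian. Those bundles form a strong exceptional collection [12], and hence so do our objects. The last assertion follows from [6, Theorem 6.2], the algebra being the endomorphism algebra of their direct sum. $\square$

## 5. Appendix. Relations among Demazure functors

We state the published results used above and derive the required properties of the $D_s$. Proposition 5.5 is essentially known [2, 23, 29], and the argument for Lemma 5.4 adapts the approach of [22, 28]. We include proofs to have the derived statements for arbitrary $k$ and $q$. The only earlier result of this paper used here is Corollary 1.4.

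**5.1.** The basic references are [1, 2, 17].

**(a)** Each $\operatorname{rep}P_I$ is a rigid monoidal category in which left and right duals are isomorphic. The characters of its objects are $W_I$-invariant. Restriction functors are exact and monoidal. Their right adjoints $\operatorname{Ind}$ have derived functors which are transitive and commute with direct limits. They satisfy the tensor identity $R\operatorname{Ind}(V\otimes M)\cong V\otimes R\operatorname{Ind}M$ for modules $V$ over the larger algebra.

**(b)** Let $n=\langle\mu,\alpha_s^\vee\rangle$. If $n\ge0$, then $D_sk_\mu$ is a module with weights $\mu,\mu-\alpha_s,\dots,s\mu$, each occurring once, and the counit onto $k_\mu$ is surjective. If $n=-1$, then $D_sk_\mu=0$. If $n\le-2$, then $D_sk_\mu$ lies in degree one and has weights $\mu+\alpha_s,\dots,s\mu-\alpha_s$.

**(c)** Call $\mu$ *$I$-dominant* if $\langle\mu,\alpha_s^\vee\rangle\ge0$ for $s\in I$. For such $\mu$, let $\Delta_I(\mu)$ be the Weyl module of the Levi subalgebra, on which the $F_s^{(m)}$ with $s\notin I$ and $m>0$ act as zero. Then
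$$\nabla_I(\mu):=\operatorname{Ind}_B^{P_I}k_\mu\cong\Delta_I(-w_I\mu)^*.$$
The characters of both modules are given by Weyl's formula. We omit the subscript when $I=S$. For dominant $\mu$, the modules $\Delta_I(\mu)$ and $\nabla_I(\mu)$ are the $P_I$-module quotients of $\Delta(\mu)$ and $\nabla(\mu)$ formed by the weights in $\mu+\sum_{s\in I}\mathbb Z\alpha_s$.

**(d)** (Kempf vanishing [23, 29], applied to the Levi subalgebra.) If $\mu$ is $I$-dominant, then $R^i\operatorname{Ind}_B^{P_I}k_\mu=0$ for $i>0$.

**(e)** The injective hull of $k_\nu$ in $\operatorname{Rep}B$ has weights $\ge\nu$, with $\nu$ occurring once. Hence $\operatorname{Hom}^*(k_\mu,k_\nu)=0$ unless $\mu\ge\nu$, and $\operatorname{Hom}^*(k_\nu,k_\nu)=k$.

**(f)** The algebra $A=\mathcal O_q(G)$ is noetherian. For generic $q$, see [11, 9.2.2] or [8, I.8.17–I.8.18]. The proof in [8] has two inputs, both available for every $q$. First, $A$ is generated by the coefficients of finitely many modules, which holds already for the integral form [18, §3]. Second, these coefficients satisfy the commutation relations given by the $R$-matrix. That matrix is defined integrally once a root of $q$ is adjoined [17, Chapter 32], and the noetherian property descends along field extensions.

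**(g)** Suppose that $q$ is not a root of unity. Then finite dimensional modules over Levi subalgebras are completely reducible, the simple ones being the $\nabla_I(\mu)$. Moreover, Bott's theorem holds. Namely, put $\rho=\sum_s\omega_s$. If $\gamma=w(\mu+\rho)-\rho$ is $I$-dominant for some $w\in W_I$, then $R\operatorname{Ind}_B^{P_I}k_\mu\cong\nabla_I(\gamma)[-\ell(w)]$. Otherwise this complex is zero. These facts are used only in Section 4.

**5.2.** Call $Z\in\mathcal D$ *$r$-bounded* if its weights have norm at most $r$, and those of norm $r$ occur only in $H^0(Z)$. For a word $\mathbf w=(s_1,\dots,s_m)$, put $D_{\mathbf w}=D_{s_1}\cdots D_{s_m}$ and $L_{\mathbf w}=L_{s_1}\cdots L_{s_m}$.

**Lemma.** *Let $Z$ be $r$-bounded, and let $\mathbf w$ be a reduced word for $w$.*

(a) *$D_sZ$ and $L_sZ$ are $r$-bounded. If $|\nu|=r$, then*
$$[D_sZ:\nu]=[Z:\nu^+],\qquad[L_sZ:\nu]=[Z:\nu^-],$$
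*where $\nu^\pm\in\{\nu,s\nu\}$ is determined by $\pm\langle\nu^\pm,\alpha_s^\vee\rangle\ge0$.*

(b) *If $\theta$ is dominant of norm $r$, then*
$$[D_{\mathbf w}Z:w_0\theta]=[Z:w^{-1}w_0\theta],\qquad[L_{\mathbf w}Z:\theta]=[Z:w^{-1}\theta].$$

(c) *The weights of norm $|\mu|$ in $D_{\mathbf w}k_\mu$ or $L_{\mathbf w}k_\mu$ have multiplicity one, and have the form $z\mu$ with $z\le w$.*

*Proof.* Weights strictly between $\mu$ and $s\mu$ have norm less than $|\mu|$. So (a) follows from (5.1)(b) and duality when $Z$ is a shift of some $k_\mu$. The general case follows by dévissage. No cancellation occurs among weights of norm $r$, since they all lie in degree zero.

Parts (b) and (c) follow by iterating (a). For (b), note that $\langle s_{j-1}\cdots s_1\theta,\alpha_{s_j}^\vee\rangle\ge0$ for all $j$, because $\mathbf w$ is reduced. The opposite inequalities hold for $w_0\theta$. $\square$

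**5.3. Lemma.** *If $D_sY=0$ and $\langle\mu,\alpha_s^\vee\rangle=1$, then $Y\otimes k_\mu\in\mathcal D_s$.*

*Proof.* Put $\mathcal K=\mathcal D_s\otimes k_{-\mu}$. By the tensor identity and (5.1)(b), $D_s$ annihilates $\mathcal K$. Thus $\operatorname{Hom}^*(\mathcal D_s,\mathcal K)=0$.

The triangulated subcategory $\mathcal T$ generated by $\mathcal D_s$ and $\mathcal K$ is stable under left tensoring with finite dimensional $P_{\{s\}}$-modules. Hence whether $k_\nu\in\mathcal T$ depends only on $n=\langle\nu,\alpha_s^\vee\rangle$. It holds for $n=0,-1$. The module $D_sk_\mu\otimes k_\nu$ has two weights, with pairings $n+1$ and $n-1$. By induction in both directions, $\mathcal T$ contains every $k_\nu$.

So $\mathcal K$ and $\mathcal D_s$ form a semiorthogonal decomposition of $\mathcal D$, and $\mathcal K$ is the whole right orthogonal of $\mathcal D_s$. In particular, $Y\in\mathcal K$. $\square$

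**5.4. Lemma.** *If $\theta$ is dominant and $\mathbf w,\mathbf w'$ are reduced words for the same element $w$, then $D_{\mathbf w}k_\theta\cong D_{\mathbf w'}k_\theta$.*

*Proof.* Call these objects $Z$ and $Z'$, and put $r=|\theta|$. Both are $r$-bounded and have no cohomology in negative degrees. Let $|\mu|\le r$, and let $\mathbf v$ be the reverse of $\mathbf w$. Then
$$\operatorname{Hom}^*(k_\mu,Z)\cong\operatorname{Hom}^*(L_{\mathbf v}k_\mu,k_\theta).$$
Every weight $\nu>\theta$ has norm greater than $r$. By (5.1)(e), only the weight $\theta$ of $L_{\mathbf v}k_\mu$ contributes to the right side. Lemma 5.2 therefore gives
$$\operatorname{Hom}^*(k_\mu,Z)\cong\begin{cases}k\ \text{(in degree zero)}&(\mu=w\theta)\\0&(\mu\ne w\theta).\end{cases} \tag{9}$$
The same holds for $Z'$.

Choose nonzero maps $i:k_{w\theta}\to Z$ and $i':k_{w\theta}\to Z'$. The map $i$ is injective on $H^0$. So its cone $C$ is an iterated extension of objects $k_\mu[-j]$ with $|\mu|\le r$ and $j\ge0$. By (9), $\operatorname{Hom}(C[-1],Z')=0$, whence $i'=fi$ for some $f:Z\to Z'$.

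By (9) again, the cone of $f$ is right orthogonal to all shifts of the $k_\mu$ with $|\mu|\le r$. It is also an iterated extension of such objects, so it is zero. $\square$

**5.5. Proposition.** *Let $I\subseteq S$, and let $\mathbf w$ be a reduced word for $w_I$.*

(a) *$\mathcal D_I=\bigcap_{s\in I}\mathcal D_s$.*

(b) *$D_{\mathbf w}$ is right adjoint to the inclusion $\mathcal D_I\subseteq\mathcal D$, and it agrees with $R\operatorname{Ind}_B^{P_I}$ on $\mathcal D$.*

(c) *The functors $D_s$ satisfy the braid relations up to isomorphism, and so do the $L_s$.*

*Proof.* Put $\mathcal D'=\bigcap_{s\in I}\mathcal D_s$, which contains $\mathcal D_I$. Every $s\in I$ begins a reduced word for $w_I$. Thus $D_{\mathbf w}k_\theta\in\mathcal D'$ for dominant $\theta$, by Lemma 5.4. By Corollary 1.4 and the tensor identity, $D_{\mathbf w}$ maps all of $\mathcal D$ into $\mathcal D'$.

For $Y\in\mathcal D'$, the composite of counits $D_{\mathbf w}Z\to Z$ induces an isomorphism on $\operatorname{Hom}^*(Y,-)$. So $D_{\mathbf w}$ is right adjoint to the inclusion of $\mathcal D'$. In particular it is independent of $\mathbf w$. Taking $|I|=2$ and using duality, we obtain (c).

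To prove (a), let $0\ne Y\in\mathcal D'$. We argue by induction on the multiset of norms of the weights of $Y$, comparing multisets lexicographically from the largest norm downward. This order is well founded.

Choose a weight $\mu$ of $Y$ which is maximal for $\le$, and shift $Y$ so that $\mu$ occurs in $H^0(Y)$. Weight multiplicities of objects of $\mathcal D'$ are $W_I$-invariant, so $\mu$ is $I$-dominant. By (5.1)(e) and dévissage, there is a map $Y\to k_\mu$ which is nonzero on $H^0$. There is also a surjection $\Delta_I(\mu)\to k_\mu$ of $B$-modules. By adjunction, these lift to
$$f:Y\to D_{\mathbf w}k_\mu,\qquad g:\Delta_I(\mu)\to D_{\mathbf w}k_\mu .$$

By Lemma 5.2, the weights of $D_{\mathbf w}k_\mu$ of norm at least $|\mu|$ lie in $W_I\mu$ and have multiplicity one. The cones of $f$ and $g$ lie in $\mathcal D'$, so their multiplicities are $W_I$-invariant. It follows that the cone of $g$ has only weights of norm less than $|\mu|$. In the cone of $f$, each weight in $W_I\mu$ occurs once less than in $Y$, and the other multiplicities in norm at least $|\mu|$ are unchanged.

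By induction both cones lie in $\mathcal D_I$. Since $\Delta_I(\mu)\in\mathcal D_I$, we get $D_{\mathbf w}k_\mu\in\mathcal D_I$, and then $Y\in\mathcal D_I$. This proves (a) and the first part of (b).

Finally, adjunction gives a map $D_{\mathbf w}Z\to R\operatorname{Ind}_B^{P_I}Z$ in $D^+(\operatorname{Rep}P_I)$. Its cone is right orthogonal to all shifts of finite dimensional modules. The lowest nonzero cohomology of the cone would contain a nonzero such module, so the cone is zero. $\square$
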